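\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{{\bf Periodic orbits in outer billiards\\ and a trace inequality}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
If a planar outer billiard has a nonempty open set of period 4 points, then four corners of the table form a parallelogram. We derive this theorem of Tumanov and Zharnitsky from Green's formula for an affine vector field and the inequality $t+1/t\ge2$. The proof applies to every convex curve and covers period 3 at the same time. A separate short argument extends Tumanov's results on periods 5 and 6.
\bigskip

MSC: 37C83, 37C25, 52A10

Key words: Outer billiard, periodic orbit, affine map, convexity.
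\bigskip

\section{Introduction}

This note is about open sets of periodic points of the planar outer billiard.

Given a closed convex curve $\Gamma\subset\R^2$ and a point outside it, draw a supporting line from the point to $\Gamma$ and reflect the point in the point of contact. The resulting map is the outer billiard about $\Gamma$. It goes back to B.~Neumann and became widely known through Moser \cite{Moser}.

One would like to know whether periodic points can fill an open set. For inner billiards, the analogous question comes from Ivrii's work on spectral asymptotics \cite{Ivrii}. In the plane, it was answered in the negative for period 3 by Rychlik \cite{Rychlik} and for period 4 by Glutsyuk and Kudryashov \cite{GK}. A solution for all periods has recently been announced, see \cite{HHZ}.

For outer billiards, period 3 was excluded by Genin and Tabachnikov \cite{GT}. Tumanov and Zharnitsky \cite{TZ} showed that for piecewise smooth $\Gamma$, an open set of period 4 points can exist only if four corners of $\Gamma$ form a parallelogram. They used exterior differential systems and computer algebra. Tumanov \cite{Tumanov} did without the computer by parametrizing the integral elements of the system and expressing the parameters through the curvature of $\Gamma$. He also treated some orbits of periods 5 and 6.

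The closest earlier work, and the simplest we know, is that of Sharipova \cite{Sharipova}, who considers smooth curves of positive curvature. She takes two period 4 orbits touching $\Gamma$ at the same point, shows that their midpoint parallelograms have nested angles at that point, and rules out this configuration by a computation in coordinates. She remarks that for nearby orbits the contradiction can be seen in a figure. She treats period 3 by a separate argument, and for her class of curves she obtains measure zero as well. Period 3 in higher dimensions is the subject of the recent preprints \cite{P1,P2}. We have not been able to compare their arguments with ours, and we claim no priority for that period.

Here we give a short proof of the full theorem of \cite{TZ,Tumanov}, with corners allowed and with no smoothness assumption (Theorem \ref{main}). From \cite{Sharipova} we take the idea of comparing two orbits, using that the midpoints of each lie inside the other. The comparison itself is different. For periods 3 and 4, the midpoints form a triangle or a parallelogram, so an affine map carries the midpoints of one orbit to those of the other. By Green's formula, unless this map is the identity, both it and its inverse have trace less than 2. Hence it has no positive eigenvalue. It follows that one angle determines all the midpoints, whereas an open set of orbits has two parameters.

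Thus a single identity, formula \eqref{green} below, replaces both the differential systems and the study of the relative position of two inscribed polygons. Combining a trace inequality at contact points with the inequality of means is a familiar device in the theory of John's ellipsoid, cf.\ \cite{Ball}.

The proof is complete at the end of Section 4. In Section 5 we recover and extend the remaining results of \cite{Tumanov} on periodic orbits by an independent argument. It is a finite difference version of Sharipova's lemma on products of shears and rotations \cite{Sharipova}.

\section{Outer billiard and midpoints}

Let $K\subset\R^2$ be a compact convex set with nonempty interior, and let $\Gamma$ be its boundary. A {\it corner} is a point of $\Gamma$ lying on more than one supporting line. There are at most countably many corners, since the open arcs of outer normals at distinct corners are disjoint.

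For $z\notin K$ we put $F(z)=2p-z$, where $p\in K$ is the point such that the rest of $K$ lies strictly to the left of the oriented line from $z$ to $p$. As in \cite{Tumanov}, the map $F$ is undefined if the supporting line in question meets $\Gamma$ along a segment. The map is continuous on its domain, because a limit of supporting lines is a supporting line, and a limit of their contact points is a contact point.

A {\it period $n$ orbit} is a labeled sequence $\{z_i\}$, $i\in\Z/n\Z$, with $z_{i+1}=F(z_i)$. Its terms are {\it period $n$ points}. We denote its midpoints and sides by
\[
p_i=\frac{z_i+z_{i+1}}{2},\qquad r_i=z_{i+1}-z_i.
\]
A second orbit will always be denoted by $\{w_i\}$, and its midpoints by $q_i$. By the definition of $F$,
\begin{equation}\label{support}
\det(r_i,q-p_i)>0\qquad\text{for all } q\in K,\ q\ne p_i.
\end{equation}
We have $2(p_{i+1}-p_i)=r_i+r_{i+1}$. This vector is nonzero, since otherwise the inequalities \eqref{support} for $i$ and $i+1$ would contradict each other. Taking $q=p_{i+1}$ in \eqref{support}, we see that the orbit always turns left:
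\begin{equation}\label{left}
\det(r_i,r_{i+1})>0.
\end{equation}

\begin{lemma}\label{shared}
Suppose two distinct period $n$ orbits have the same midpoints. Then $n$ is even, and $p_i$ is a corner whenever $r_i$ is not parallel to $w_1-z_1$.
\end{lemma}
\begin{proof}
We have $w_{i+1}-z_{i+1}=-(w_i-z_i)\ne0$, so $n$ is even. If $r_i$ is not parallel to $w_i-z_i=\pm(w_1-z_1)$, then $z_ip_i$ and $w_ip_i$ are different supporting lines at $p_i$.
\end{proof}

\section{The trace inequality}

Let $n=3$ or $n=4$. Then \eqref{left} says that each side of an orbit has the remaining vertices strictly on its left. So the orbit is a convex polygon traversed counterclockwise, and the same is true of the polygon formed by its midpoints. For $n=4$ the latter is a parallelogram (Varignon's theorem), since $p_1+p_3=p_2+p_4$.

\begin{prop}\label{direction}
Let $\{z_i\}$ and $\{w_i\}$ be period $n$ orbits, where $n=3$ or $n=4$. Suppose $q_j-q_k=\lambda(p_j-p_k)$ for some $j\ne k$ and $\lambda>0$. Then $q_i=p_i$ for all $i$.
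\end{prop}
\begin{proof}
The two midpoint polygons are both triangles or both parallelograms, so there is an orientation preserving affine map $A$ with $A(p_i)=q_i$ for all $i$. One eigenvalue of its linear part is $\lambda>0$, hence the other eigenvalue $\mu$ is also positive.

The vector field $v(z)=A(z)-z$ has divergence $\lambda+\mu-2$. Since $v$ is affine, its mean value on the side $[z_i,z_{i+1}]$ is $v(p_i)=q_i-p_i$. Let $S>0$ be the area of the polygon $\{z_i\}$. By Green's formula for this polygon,
\begin{equation}\label{green}
(\lambda+\mu-2)S=\oint\det(v,dz)=-\sum_i\det(r_i,q_i-p_i).
\end{equation}
If $q_i\ne p_i$ for some $i$, then \eqref{support} and \eqref{green} give $\lambda+\mu<2$. Interchanging the orbits, we also get $\lambda^{-1}+\mu^{-1}<2$. The sum of these inequalities contradicts $t+t^{-1}\ge2$ for $t>0$.
\end{proof}

\section{The cases $n=3$ and $n=4$}

\begin{thm}\label{main}
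Let $n=3$ or $n=4$, and let $U$ be an open disc of period $n$ points. Then $n=4$, all orbits starting in $U$ have the same midpoints, and these midpoints are corners of $\Gamma$. Thus period 3 points never fill an open set, and period 4 points can do so only if four corners of $\Gamma$ form a parallelogram.
\end{thm}
\begin{proof}
For $z_1\in U$, let $f(z_1)\in\R$ be a continuous branch of the argument of $p_2-p_1$. By Proposition \ref{direction}, the value of $f$ determines all the midpoints.

Suppose $f$ has different values at two points. Join them by two arcs in $U$ that meet only at the endpoints. Every intermediate value is taken on both arcs, so there are uncountably many midpoint polygons each shared by two orbits. By Lemma \ref{shared}, each of them has at least two corners among its vertices, because adjacent sides of an orbit are not parallel. But two labeled vertices determine the midpoint polygon by Proposition \ref{direction}, and there are only countably many corners, a contradiction.

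Hence $f$ is constant, and so are the midpoints. Now fix $z_1\in U$ and choose $w_1\in U$ so that $w_1-z_1$ is parallel to none of the sides $r_i$. By Lemma \ref{shared}, $n=4$ and all $p_i$ are corners.
\end{proof}

\begin{remark}
{\rm
The exception does occur: the outer billiard about a square has an open set of period 4 points, see \cite{TZ}.
}
\end{remark}

\section{The cases $n=5$ and $n=6$}

For $n\ge5$, two midpoint polygons need not be affinely equivalent, so we argue differently. By \eqref{left}, the angle from $r_i$ to $r_{i+1}$ lies in $(0,\pi)$. If these $n$ angles add up to $2\pi m$, we speak of an {\it $(n,m)$-orbit}. Note that $n>2m$.

Tumanov \cite{Tumanov} proved the corresponding statements on empty interior for $(5,2)$-orbits, and for $(6,2)$-orbits subject to a restriction on the angles. Sharipova \cite{Sharipova} proved the next theorem for smooth curves of positive curvature by following a tangent vector under the differential of $F$. We follow the difference of two orbits instead, which allows an arbitrary convex curve.

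\begin{thm}\label{star}
Let $n\le 2m+2$, and let $U$ be a nonempty open set of points with $(n,m)$-orbits. Then $n=2m+2$, and all midpoints of these orbits are corners. In particular, $(5,2)$-orbits never fill an open set, and $(6,2)$-orbits can do so only if all their midpoints are corners.
\end{thm}
\begin{proof}
Let $z_0\in U$, and let $w_0=z_0-\varepsilon r_0\in U$ with small $\varepsilon>0$. Put $u_i=w_i-z_i$. These vectors are nonzero because the orbits are periodic and distinct. We have
\[
q_0=p_0,\qquad u_1=\varepsilon r_0,\qquad u_i+u_{i+1}=2(q_i-p_i).
\]
If $q_i=p_i$, then $u_{i+1}=-u_i$, and we put $s_i=r_i$. If $q_i\ne p_i$, then \eqref{support}, applied to both orbits, gives
\[
\det(r_i,\,u_i+u_{i+1})>0>\det(r_i+u_{i+1}-u_i,\,u_i+u_{i+1}).
\]
In this case $\det(u_i,u_{i+1})>0$, and $u_i+u_{i+1}$ is parallel to a vector $s_i=r_i+t_i(u_{i+1}-u_i)$ with $0<t_i<1$. In both cases,
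\begin{equation}\label{flip}
\det(s_i,u_{i+1})=-\det(s_i,u_i).
\end{equation}
By continuity of $F$, we have $s_i\to r_i$ as $\varepsilon\to0$. Hence for small $\varepsilon$ we can choose arguments $\varphi_i$ of $u_i$ and $\psi_i$ of $s_i$, now indexed by integers, so that
\[
0<\varphi_{i+1}-\varphi_i\le\pi,\qquad
0<\psi_{i+1}-\psi_i<\pi,\qquad
\varphi_1=\psi_0=\psi_n-2\pi m.
\]
Here $\varphi_{i+1}-\varphi_i=\pi$ only if $q_i=p_i$.

We claim that $\varphi_i\ge\psi_{i-1}$ implies $\varphi_{i+1}>\psi_i$. Otherwise $\psi_i-\pi<\varphi_i<\varphi_{i+1}\le\psi_i$, so $\det(s_i,u_i)<0$ and $\det(s_i,u_{i+1})\le0$, contrary to \eqref{flip}. By induction, $\varphi_{n+1}>\psi_n=\varphi_1+2\pi m$. Since $u_{n+1}=u_1$, the difference $\varphi_{n+1}-\varphi_1$ is a multiple of $2\pi$. Therefore
\[
2\pi(m+1)\le\varphi_{n+1}-\varphi_1\le\pi n.
\]
This forces $n=2m+2$ and $q_i=p_i$ for all $i$. Since $r_1$ is not parallel to $u_1=\varepsilon r_0$, Lemma \ref{shared} shows that $p_1$ is a corner.

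Finally, each iterate $F^j$ is continuous and injective on $U$, so $F^j(U)$ is open by invariance of domain. The same argument for $F^j(U)$ shows that $p_{j+1}$ is a corner.
\end{proof}

\begin{remark}
{\rm
Like \cite{Tumanov} and \cite{Sharipova}, this note leaves the $(5,1)$- and $(6,1)$-orbits untreated.
}
\end{remark}

\end{document}
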